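\documentclass[11pt,reqno]{amsart}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\srw}{\mathrm{SRW}}
\newcommand{\nb}{\mathrm{NB}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\cK}{\mathcal{K}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Nonbacktracking walks mix faster on irregular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

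\begin{abstract}
The expectation that nonbacktracking random walk mixes faster than simple
random walk has been confirmed on regular and biregular graphs and on certain
random graphs. We give a comparison that applies to every graph with degrees
between $3$ and $\Delta$. Forbidding backtracking speeds up the decay of each
eigenvalue, and the average $L^2$ mixing time, by at least the factor
$\Delta/(\Delta-2)$ of the $\Delta$-regular case, down to a threshold determined
by the minimum degree. We also prove that the asymptotic entropy of simple
random walk on the universal cover of a graph, or on a Galton--Watson tree
without leaves, is at most $\E[\frac{D-2}{D}\log(D-1)]$, where $D$ is the degree
under the stationary law. Equality holds only for regular trees, while the
nonbacktracking entropy is $\E\log(D-1)$. This yields a total-variation lower
bound for simple random walk in terms of the degree sequence alone.
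\end{abstract}
\maketitle

\section{Introduction}

This paper compares simple random walk (SRW) with the nonbacktracking random
walk (NBRW), which never reverses the edge it has just crossed, on graphs whose
degrees are not constant. For $d$-regular graphs, Alon, Benjamini, Lubetzky and
Sodin~\cite{ABLS} expressed the mixing rate of the NBRW in terms of that of the
SRW and deduced that the former is generally faster. Kempton~\cite{Kem} carried
this over to biregular graphs. On random $d$-regular graphs~\cite{LS} and on
Ramanujan graphs~\cite{LP}, the two total-variation mixing times differ by the
factor $d/(d-2)$. Ben-Hamou, Lubetzky and Peres~\cite{BLP} then showed that the
NBRW is faster on random graphs of minimum degree $3$. For arbitrary graphs,
Neal~\cite{Neal} proved that avoiding backtracking reduces the asymptotic
variance of time averages, but this does not bound the distance from equilibrium
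at a given time. Our aim is to extend the comparisons of~\cite{ABLS}
and~\cite{BLP} to arbitrary graphs, with sharp constants.

Let $G$ be a connected simple graph with $n$ vertices and $m$ directed edges (so
$m/2$ edges), whose degrees lie between $\delta$ and $\Delta$. A directed edge
$e=(e^-,e^+)$ has reversal $\bar e$. Let $P$ be the transition matrix of the SRW.
The NBRW is the Markov chain on directed edges with transition matrix
\[
 B(e,f)=\frac{1}{\deg(e^+)-1}\qquad\text{if } f^-=e^+\text{ and }f\neq\bar e ,
\]
and the uniform law is stationary for it. List the eigenvalues of $P$ as
$\lambda_1=1,\lambda_2,\dots,\lambda_n$ and those of $B$ as
$\mu_1=1,\mu_2,\dots,\mu_m$, with algebraic multiplicity and by nonincreasing
modulus, and put $\lambda_k=0$ for $k>n$. The \emph{mixing rates} of the two
walks are $|\lambda_2|$ and $|\mu_2|$. For a chain with kernel $K$ and stationary
law $\pi$, let $\tmix(\epsilon)$ be the first time at which the worst-case
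total-variation distance from $\pi$ is at most $\epsilon$. Let $t_2(\epsilon)$ be
the corresponding time for the \emph{average $L^2$ distance}
\[
 d_2(t)=\Big(\sum_x\pi(x)\,\big\|K^t(x,\cdot)/\pi-1\big\|_{L^2(\pi)}^2\Big)^{1/2}.
\]

On a $d$-regular graph the comparison rests on an identity. By the Ihara--Bass
formula~\cite{Bass}, each $\lambda_k$ gives rise to the two solutions $\mu$ of
$\chi_d(\mu)=\lambda_k$, where
\[
 \chi_d(x)=\frac{(d-1)x+x^{-1}}{d}.
\]
When the degrees vary, there is in general no such identity. Moreover, $B$ is not
normal, so its eigenvalues alone do not control its powers. Our first result
shows that the identity survives as a pair of inequalities, and that the failure
of normality is harmless.

\begin{maintheorem}\label{thm:spec}
Let $G$ be a connected graph with degrees between $\delta\geq3$ and $\Delta$, and
let $r=(\delta-1)^{-1/2}$.
\begin{enumerate}[\upshape(a)]
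\item If $|\mu_k|>r$, then $\mu_k$ is real and
$\chi_\Delta(|\mu_k|)\le|\lambda_k|\le\chi_\delta(|\mu_k|)$. In particular,
\[
 |\mu_k|\le\max\big\{|\lambda_k|^{\Delta/(\Delta-2)},\,r\big\}
 \qquad\text{for every }k .
\]
\item Along any sequence of such graphs with $n\to\infty$ and $\delta=n^{o(1)}$,
for every fixed $0<\epsilon<1$,
\[
 t_2^{\nb}(\epsilon)\le(1+o(1))
 \max\Big\{\frac{\Delta-2}{\Delta}\,t_2^{\srw}(\epsilon),\ \log_{\delta-1}m\Big\}.
\]
\end{enumerate}
\end{maintheorem}

No assumption is made on expansion, girth or symmetry. The two bounds on
$|\lambda_k|$ coincide for regular graphs. The term $r$ cannot be dropped: the
complete bipartite graph $K_{3,b}$, $b\ge3$, has $\lambda_3=0$ and $|\mu_3|=r$.
This term matters only for very good expanders, since the NBRW has the strictly
better rate whenever $r<|\lambda_2|<1$, and $r\le1/\sqrt2$. If $\Delta$ is bounded
and $\Delta\le4\delta-6$, for instance if all degrees lie in $\{3,4,5,6\}$, then
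the NBRW is faster in both senses on \emph{every} large nonbipartite graph
(Remark~\ref{rem:AB}).

On sparse random graphs, total-variation mixing is governed by entropy rather
than by eigenvalues. A random rooted tree $(T,X_0)$ is \emph{reversible} if
$(T,X_0,X_1)$ and $(T,X_1,X_0)$ have the same law, where $(X_t)$ is SRW on $T$.
Write $D=\deg(X_0)$, let $H$ denote Shannon entropy, and set
\[
 H_t=\E\,H\big(\P(X_t\in\cdot\mid T,X_0)\big),\qquad
 \bh_X=\lim_{t\to\infty}H_t/t .
\]
The NBRW on such a tree is stationary, and its endpoint determines its path, so
its entropy rate is $\bh_Y=\E\log(D-1)$. For a directed edge $e$, let $c_e$ be
the probability that SRW from $e^+$ never visits $e^-$. We call a reversible
tree \emph{admissible} if its degrees are at least $2$ and both $\log D$ and
$\log c_{(X_0,X_1)}$ are integrable. There are two main examples.
\begin{itemize}
\item The universal cover of a finite connected graph of minimum degree at least
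$2$, other than a cycle, rooted above a vertex chosen proportionally to its
degree.
\item The augmented Galton--Watson tree~\cite{LPP} with offspring variable
$Z\ge1$, where $\P(Z=1)<1$ and $\E\log Z<\infty$. Here $D$ has the law of $Z+1$.
\end{itemize}
On the random graphs of~\cite{BLP}, the two walks have cutoff at
$\bh_X^{-1}\log n$ and $\bh_Y^{-1}\log n$, with the entropies computed on the
Galton--Watson tree~\cite{BS,BLPS,BLP}. On random lifts the relevant entropy is
that of the universal cover~\cite{BL,CK}. The inequality $\bh_X<\bh_Y$ was proved
in~\cite{BLP} for Galton--Watson trees with $Z\ge2$ and $\E Z<\infty$, by
estimating the entropy of the first three steps.

\begin{maintheorem}\label{thm:ent}
For every admissible reversible tree,
\[
 \bh_X\le\bh_\star:=\E\Big[\frac{D-2}{D}\log(D-1)\Big]<\bh_Y ,
\]
and $\bh_X=\bh_\star$ if and only if the tree is almost surely regular.
\end{maintheorem}

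Thus each vertex contributes at most what it would in the regular tree of its
own degree. In particular, $\bh_X\le\frac{\Delta-2}{\Delta}\bh_Y$ if the degrees
are at most $\Delta$, which is the factor of Theorem~\ref{thm:spec}. The bound
$\bh_\star$ is best possible for every degree distribution with finite support in
$\{3,4,\dots\}$ (Remark~\ref{rem:sharp}). For Galton--Watson trees with
$\E Z<\infty$ it complements the lower bound that follows from~\cite{Lin,LPP}, so
that
\[
 \E\Big[\frac{Z-1}{Z+1}\Big]\,\E[\log Z]\ \le\ \bh_X\ \le\
 \E\Big[\frac{Z-1}{Z+1}\log Z\Big].
\]

For the universal cover of $G$ we have
$\bh_\star=\frac1m\sum_v(\deg v-2)\log(\deg v-1)$. The two theorems have the
following consequences in total variation. Parts (a) and (b) are the irregular
form of the classical lower bound $\frac{d}{d-2}\log_{d-1}n$.

\begin{corollary}\label{cor:tv}
Fix $0<\epsilon<1$ and a sequence of connected graphs with $\delta\ge3$ and
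$n\to\infty$.
\begin{enumerate}[\upshape(a)]
\item If $\Delta=n^{o(1)}$, then
$\tmix^{\srw}(\epsilon)\ge(1-\epsilon-o(1))\,\bh_\star^{-1}\log n$.
\item If $\Delta$ is bounded and $|\lambda_2|$ is bounded away from $1$, then
$\tmix^{\srw}(\epsilon)\ge(1-o(1))\,\bh_\star^{-1}\log n$.
\item If $\delta,\Delta$ are fixed and $|\lambda_2|\le\chi_\Delta(x)$ for a fixed
$x\in(r,1)$, then $\tmix^{\nb}(\epsilon)\le(1+o(1))\frac{\log n}{2\log(1/x)}$.
\end{enumerate}
\end{corollary}

Hence the NBRW is faster in worst-case total variation on every sequence of
expanders as in (b) on which it mixes at its entropic time $\bh_Y^{-1}\log n$.
The same holds whenever (c) applies with $2\log(1/x)>\limsup\bh_\star$. We do not
compare total-variation mixing times on arbitrary graphs. Unlike the quantities
in Theorem~\ref{thm:spec}, these are sensitive to bounded perturbations of the
chain~\cite{DP}.

\medskip
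Theorem~\ref{thm:spec} is derived in Section~\ref{sec:spec} from the two
propositions below, in which $G$ and $r$ are as in the theorem.
Section~\ref{sec:ent} proves Theorem~\ref{thm:ent} and the SRW part of the
corollary.

\begin{proposition}\label{prop:count}
All eigenvalues of $B$ of modulus greater than $r$ are real and semisimple. For
every $x>r$ and either choice of sign,
\[
 \#\{k:\pm\lambda_k>\chi_\delta(x)\}\le\#\{k:\pm\mu_k>x\}
 \le\#\{k:\pm\lambda_k>\chi_\Delta(x)\}.
\]
\end{proposition}

\begin{proposition}\label{prop:power}
Let $J$ be the $m\times m$ matrix with all entries $1/m$, and let
$\cK=\{k\ge2:|\mu_k|>r\}$. If $s:=t-1-7\log(t+1)\ge0$, then, in the operator and
Hilbert--Schmidt norms,
\begin{align*}
 \|B^t-J\|&\le\max_{k\in\cK}|\mu_k|^{s}+10\,t^2r^{t-2},\\
 \|B^t-J\|_{\HS}&\le\Big(\sum_{k\in\cK}|\mu_k|^{2s}\Big)^{1/2}
 +10\,t^2\sqrt m\,r^{t-2},
\end{align*}
where the maximum of an empty set is $0$.
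\end{proposition}

Several ingredients have precedents. Writing the NBRW as a reversal composed
with a reversible move, and ordering such moves, is Neal's idea~\cite{Neal}; see
also~\cite{AL}. The reversal symmetry is used spectrally in~\cite{BLM}. The
confinement of nonreal eigenvalues to a disc is the analogue for $B$ of a bound
of Kotani and Sunada~\cite{KS}, and counting eigenvalues by inertia is standard
in indefinite linear algebra~\cite{GLR}. For regular graphs, the explicit
decomposition of~\cite{LP} gives estimates sharper than
Proposition~\ref{prop:power}. In Section~\ref{sec:ent} we use the description of
harmonic measure by conductances~\cite{LPP} and two classical expressions for
the entropy, as a drift in the Green metric~\cite{BHM} and as a relative
entropy~\cite{KV}. The new step there is to bound twice the first expression
minus the second, one vertex at a time.

\section{Spectral comparison of walks on an arbitrary graph}\label{sec:spec}

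In this section we prove Propositions~\ref{prop:count} and~\ref{prop:power} and
deduce Theorem~\ref{thm:spec}. Put $\kappa=r^2=1/(\delta-1)\le\frac12$ and
$\theta=1/(\Delta-1)$. We work with complex functions on the directed edges,
under the standard inner product. Define self-adjoint operators by
$Rg(e)=g(\bar e)$ and
\[
 \Pi g(e)=\frac1{\deg e^-}\sum_{f:\,f^-=e^-}g(f),\qquad
 Sg(e)=\frac1{\deg e^--1}\sum_{f\ne e:\,f^-=e^-}g(f).
\]
Then $R^2=I$ and $B=RS$. The operator $\Pi$ is the orthogonal projection onto
functions of $e^-$, and on these functions $\Pi R\Pi$ acts as $P$. On the edges
leaving a vertex of degree $d$ we have $S=\Pi-\frac1{d-1}(I-\Pi)$. Therefore
\begin{equation}\label{eq:order}
 S_\kappa\le S\le S_\theta,\qquad\text{where }S_a:=\Pi-a(I-\Pi).
\end{equation}

The operator $B$ is symmetric for the indefinite Hermitian form
$[g,h]:=\langle Rg,h\rangle$, because $[Bg,h]=\langle Sg,h\rangle$. Since
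$-\kappa I\le S\le I$, we have $(I-S)(S+\kappa I)\ge0$. As $\|Bg\|=\|Sg\|$, this
gives the inequality on which the whole section rests:
\begin{equation}\label{eq:key}
 \|Bg\|^2\le\kappa\|g\|^2+(1-\kappa)\,[Bg,g]\qquad\text{for all }g .
\end{equation}
The next two lemmas use only that $R$ is a self-adjoint involution and that
$-\kappa I\le S\le I$. They therefore also apply with $S_\kappa$ or $S_\theta$ in
place of $S$, and with $-R$ in place of $R$.

\begin{lemma}\label{lem:real}
If $\mu$ is an eigenvalue of $B$ with $|\mu|>r$, then $\mu$ is real and
semisimple, and $\mu[g,g]>0$ for every eigenvector $g$ of $\mu$.
\end{lemma}

\begin{proof}
By~\eqref{eq:key}, the real number $[Bg,g]=\mu[g,g]$ satisfies
\[
 (1-\kappa)\,\mu[g,g]\ge(|\mu|^2-\kappa)\|g\|^2>0 .
\]
Since $[g,g]$ is real, so is $\mu$. If $g=(B-\mu)h$ for some $h$, then
$[g,g]=[h,(B-\mu)g]=0$, a contradiction. Hence $\mu$ has no nontrivial Jordan
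block.
\end{proof}

Write $n_+(M)$ for the number of positive eigenvalues of a self-adjoint $M$.

\begin{lemma}\label{lem:inertia}
For $x>r$, the number of eigenvalues of $B=RS$ in $(x,\infty)$ equals
$n_+(S-xR)-n_+(-R)$.
\end{lemma}

\begin{proof}
The kernel of $S-xR$ is that of $B-x$. Thus $x\mapsto n_+(S-xR)$ is locally
constant away from the eigenvalues of $B$, and it equals $n_+(-R)$ for large $x$.
Let $\mu>r$ be an eigenvalue of multiplicity $j$. By Lemma~\ref{lem:real}, the
kernel of $S-\mu R$ has dimension $j$, and the derivative
$\frac{d}{dx}(S-xR)=-R$ is negative definite on it. By first-order perturbation
theory, the $j$ eigenvalues of $S-xR$ that vanish at $x=\mu$ are positive just to
the left of $\mu$ and negative just to the right. So $n_+(S-xR)$ is
right-continuous at $\mu$ and drops there by exactly $j$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:count}}]
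The first assertion is Lemma~\ref{lem:real}. Since $n_+$ is monotone,
\eqref{eq:order} and Lemma~\ref{lem:inertia} show that the number of eigenvalues
of $B$ in $(x,\infty)$ lies between the corresponding numbers for $RS_\kappa$ and
$RS_\theta$. These can be computed as in the Ihara--Bass formula. For
$a\in\{\kappa,\theta\}$ we have $z-RS_a=(z+aR)-(1+a)R\Pi$ and
$(z+aR)^{-1}R=(zR-a)/(z^2-a^2)$. Hence
\begin{align*}
 \det(z-RS_a)
 &=\det(z+aR)\prod_{k=1}^n\Big(1-(1+a)\frac{z\lambda_k-a}{z^2-a^2}\Big)\\
 &=\frac{\det(z+aR)}{(z^2-a^2)^n}\prod_{k=1}^n\big(z^2-(1+a)\lambda_kz+a\big).
\end{align*}
The prefactor has zeros or poles only at $\pm a$, and $a<r$. The roots of the
$k$th quadratic have product $a<x^2$. So it has at most one root in $(x,\infty)$,
and it has one exactly when it is negative at $x$. For $a=1/(d-1)$ this condition
reads $\lambda_k>\chi_d(x)$. This proves the claim for the sign $+$. Replacing
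$R$ by $-R$ changes the signs of both $B$ and $P$, and gives the other case.
\end{proof}

We turn to the powers of $B$. By Lemma~\ref{lem:real}, we can choose eigenvectors
$g_k$ for the eigenvalues $|\mu_k|>r$ so that $[g_k,g_k]=\sgn\mu_k$ and
$[g_j,g_k]=0$ for $j\ne k$, with $g_1$ constant. The vector $g_k$ is
$[\cdot,\cdot]$-orthogonal to the range of $B-\mu_k$, and hence to the
generalized eigenspaces of all other eigenvalues. The spectral projections of $B$
outside the disc of radius $r$ are therefore sums of the operators
\[
 E_kh=\sgn(\mu_k)\,[h,g_k]\,g_k ,
\]
and $E_1=J$. The $g_k$ need not be orthogonal in the usual sense. The next lemma
bounds the loss in terms of
\[
 \omega(x)=\frac{(1-\kappa)x}{x^2-\kappa}\qquad(r<x\le1),
\]
a decreasing function with $\omega(1)=1$.

\begin{lemma}\label{lem:outer}
Let $A$ be a set of indices $k$ with $|\mu_k|>r$, and write
$\omega_k=\omega(|\mu_k|)$. For every $t\ge0$,
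\[
 \Big\|\sum_{k\in A}\mu_k^tE_k\Big\|\le\max_{k\in A}\,\omega_k|\mu_k|^t,\qquad
 \Big\|\sum_{k\in A}\mu_k^tE_k\Big\|_{\HS}^2\le\sum_{k\in A}\omega_k^2|\mu_k|^{2t}.
\]
\end{lemma}

\begin{proof}
Given coefficients $(a_k)_{k\in A}$, let $u_j=\sum_ka_k\mu_k^{-j}g_k$, so that
$Bu_{j+1}=u_j$. Applying~\eqref{eq:key} to $u_{j+1}$ gives
\[
 \|u_j\|^2\le\kappa\|u_{j+1}\|^2+(1-\kappa)\sum_k|a_k|^2|\mu_k|^{-2j-1}.
\]
Multiply by $\kappa^j$ and sum over $j\ge0$. Since $\mu_k^2>\kappa$, we have
$\kappa^j\|u_j\|^2\to0$, and we obtain $\|u_0\|^2\le\sum_k\omega_k|a_k|^2$. In
other words, the map $U:(a_k)\mapsto\sum_ka_k\omega_k^{-1/2}g_k$ is a
contraction. Both bounds now follow from
\[
 \sum_{k\in A}\mu_k^tE_k
 =U\diag\big(\sgn(\mu_k)\,\omega_k\,\mu_k^t\big)\,U^*R .\qedhere
\]
\end{proof}

Inside the disc there may be nonreal eigenvalues and Jordan blocks, so we use the
resolvent instead.

\begin{lemma}\label{lem:inner}
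Let $r<\rho<1$ and $F=I-\sum_{k:|\mu_k|>\rho}E_k$. For every $t\ge1$,
\[
 \|B^tF\|\le\frac{6t\rho^t}{\rho^2-\kappa}.
\]
\end{lemma}

\begin{proof}
Increasing $\rho$ slightly does not change $F$, so we may assume that no
eigenvalue has modulus $\rho$. Set $\Omega=\rho/(\rho^2-\kappa)\ge1$. Let
$|z|=\rho$ with $\im z\ne0$, and let $h=(z-B)g$. The number
$[Bg,g]=z[g,g]-[h,g]$ is real, so $|\im z|\,|[g,g]|\le\|h\|\|g\|$. It follows
that
\[
 |[Bg,g]|\le2\rho\,\|h\|\|g\|/|\im z| .
\]
Also $\|Bg\|^2=\|zg-h\|^2\ge\rho^2\|g\|^2-2\rho\|g\|\|h\|$. Substituting both
bounds in~\eqref{eq:key} gives $(\rho^2-\kappa)\|g\|\le4\rho\|h\|/|\im z|$, that
is,
\[
 \|(z-B)^{-1}\|\le4\Omega/|\im z| .
\]
On the circle $|z|=\rho$ we have $|z^2-\rho^2|=2\rho|\im z|$, which cancels the
singularity in this bound. Since $F$ is the spectral projection for the inside of
the circle, for every $j\ge0$,
\[
 \big\|(B^2-\rho^2)B^jF\big\|
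 =\Big\|\frac1{2\pi i}\oint_{|z|=\rho}(z^2-\rho^2)\,z^j\,(z-B)^{-1}dz\Big\|
 \le8\Omega\rho^{j+2}.
\]
Thus $b_j=\rho^{-j}\|B^jF\|$ satisfies $b_{j+2}\le b_j+8\Omega$.
Lemma~\ref{lem:outer} gives $b_0\le1+\Omega\le2\Omega$, and $\|B\|\le1$ gives
$b_1\le2\Omega/\rho$. Hence $b_t\le2\Omega/\rho+4t\Omega\le6t\Omega/\rho$, as
claimed.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:power}}]
The hypothesis $s\ge0$ forces $t\ge2$. Choose $\rho^2=\kappa(1+1/t)\le\frac34$
and write
\[
 B^t-J=\sum_{k\ge2:\,|\mu_k|>\rho}\mu_k^tE_k+B^tF .
\]
By Lemma~\ref{lem:inner}, $\|B^tF\|\le6\sqrt e\,t^2r^{t-2}\le10\,t^2r^{t-2}$, and
$\|B^tF\|_{\HS}\le\sqrt m\,\|B^tF\|$. In view of Lemma~\ref{lem:outer}, it remains
to check that $\omega(x)x^t\le x^s$ for $\rho\le x\le1$. The function
\[
 u\mapsto\log\omega(e^{-u})=\log(1-\kappa)+u-\log(1-\kappa e^{2u})
\]
is convex and vanishes at $0$. At $u_0=\log(1/\rho)>\frac17$ it is at most
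$u_0+\log(t+1)$, because $\omega(\rho)\le(t+1)/\rho$. It is therefore at most
$(1+7\log(t+1))u$ on $[0,u_0]$, which is the required bound.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:spec} and
Corollary~\ref{cor:tv}(c)}]
Add the two signs in Proposition~\ref{prop:count}. If $|\mu_k|>r$, letting
$x\uparrow|\mu_k|$ gives $|\lambda_k|\ge\chi_\Delta(|\mu_k|)$, and taking
$x=|\mu_k|$ gives $|\lambda_k|\le\chi_\delta(|\mu_k|)$. The weighted AM--GM
inequality gives $\chi_\Delta(x)\ge x^{(\Delta-2)/\Delta}$. This proves (a).

For (b), recall that $d_2^{\nb}(t)=\|B^t-J\|_{\HS}$ and
$d_2^{\srw}(t)^2=\sum_{k\ge2}\lambda_k^{2t}$. Let $\tau$ be the maximum in the
statement, which we may assume to be finite. Note that $\tau\to\infty$, since
$\delta=n^{o(1)}$. Fix $\eta>0$ and take $t=\lceil(1+2\eta)\tau\rceil$. For large
$n$ we have $s\ge(1+\eta)\tau$. Writing $t_0=t_2^{\srw}(\epsilon)$, part (a) gives
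\[
 \sum_{k\in\cK}|\mu_k|^{2s}\le\sum_{k\ge2}|\lambda_k|^{2(1+\eta)t_0}
 \le\Big(\sum_{k\ge2}|\lambda_k|^{2t_0}\Big)^{1+\eta}\le\epsilon^{2(1+\eta)}.
\]
Since $\sqrt m\le r^{-\tau}$, the other term in Proposition~\ref{prop:power} is at
most $10\,t^2r^{2\eta\tau-2}=o(1)$. Hence
$d_2^{\nb}(t)\le\epsilon^{1+\eta}+o(1)<\epsilon$.

In Corollary~\ref{cor:tv}(c) we have $|\mu_2|\le x$ by (a), because $\chi_\Delta$
is increasing on $(r,1]$. The total-variation distance from any starting edge is
at most $\sqrt m\,\|B^t-J\|$. By Proposition~\ref{prop:power} this is at most
$\sqrt m\,x^{t-O(\log t)}$, which gives the claim.
\end{proof}

\begin{remark}\label{rem:AB}
On the universal cover, the distance of SRW from its starting point is dominated
by the same process on the $\Delta$-regular tree. So
$\sum_k\lambda_k^{2t}\ge n\,p_{2t}$, where $p_{2t}=\varrho^{2t+o(t)}$ is the return
probability on that tree and $\varrho=2\sqrt{\Delta-1}/\Delta$. For bounded
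$\Delta$ this gives
\[
 |\lambda_2|\ge\varrho-o(1),\qquad
 t_2^{\srw}(\epsilon)\ge(1-o(1))\frac{\log n}{2\log(1/\varrho)}.
\]
If $\Delta\le4\delta-6$, then $\varrho>r$. Theorem~\ref{thm:spec} then gives
$|\mu_2|<|\lambda_2|$ and $t_2^{\nb}(\epsilon)<t_2^{\srw}(\epsilon)$ on all large
nonbipartite graphs.
\end{remark}

\begin{remark}
The proofs extend to any finite irreducible reversible chain $P$ whose nonzero
entries lie in $[1/\Delta,1/\delta]$, with $\delta\ge3$. Neal's
chain~\cite{Neal} moves from the pair $(y,x)$ to $(x,z)$, for $z\ne y$, with
probability $P(x,z)/(1-\min\{P(x,y),P(x,z)\})$, and otherwise it backtracks. On
$L^2$ of the stationary law of pairs, it has the form $RS$, and a comparison of
Dirichlet forms gives~\eqref{eq:order}. Hence Theorem~\ref{thm:spec}(a) holds for
this chain as well.
\end{remark}

\section{Entropy comparison of walks on reversible trees}\label{sec:ent}

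In this section we prove Theorem~\ref{thm:ent} and Corollary~\ref{cor:tv}(a,b).
We first check that the two examples in the introduction are admissible. For a
directed edge $e$ of $T$, let $T_e$ be the component of $e^+$ after $e$ is
deleted. Then $1/c_e-1$ is the effective resistance from $e^+$ to infinity in
$T_e$. In a universal cover, $T_e$ contains a bounded subdivision of the binary
tree, and $c_e$ takes finitely many values. In a Galton--Watson tree, the flow
that splits equally among children has expected energy
$\sum_{k\ge1}(\E[1/Z])^k<\infty$.

Now let $T$ be admissible, so that almost surely all $c_e$ are positive. For
$e^-=x$, let $q_e$ be the probability that SRW from $x$ eventually stays in
$T_e$. Decomposing at the last visit to $x$ gives
\[
 q_e=c_e/C_x,\qquad\text{where }C_x=\sum_{f:\,f^-=x}c_f .
\]
A walk from $e^+$ that ends up outside $T_e$ must first visit $x$, so
$q_{\bar e}=(1-c_e)(1-q_e)$. It follows that
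\begin{equation}\label{eq:w}
 w_e:=1-q_e-q_{\bar e}=C_x\,q_e(1-q_e)>0,\qquad w_{\bar e}=w_e .
\end{equation}
Set
\[
 \varphi_e=-\log(1-c_e)=\log\frac{1-q_e}{q_{\bar e}},
\]
and note that $0\le\varphi_e\le\log\deg(e^+)$. Under an expectation, $e$ will
always stand for the edge $(X_0,X_1)$. Thus $\varphi_e$ is integrable, and so is
$\log q_e$, because $q_e\ge c_e/D$. Finally, let
\[
 \KL(p\,\|\,q)=p\log\frac pq+(1-p)\log\frac{1-p}{1-q}.
\]

\begin{lemma}\label{lem:formula}
We have
\begin{equation}\label{eq:two}
 \bh_X=\E\Big[w_e\log\frac{1-q_e}{q_e}\Big]=\E\big[\KL(q_e+w_e\,\|\,q_e)\big].
\end{equation}
If all degrees are at least $3$, then for an absolute constant $C_0$ and all $t$,
\begin{equation}\label{eq:finite}
 H_t\le t\,\bh_X+C_0\,\E\log D+\log(2t+2).
\end{equation}
\end{lemma}

\begin{proof}
Let $\exp(-\Phi(x,y))$ be the probability that SRW from $x$ ever visits $y$. Then
$\Phi(x,y)$ is the sum of $\varphi_{\bar f}$ over the edges $f$ of the geodesic
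from $x$ to $y$. Put $\Phi_t=\E\,\Phi(X_0,X_t)$. The probability of being at $y$
at time $t$ is at most that of ever visiting $y$, so $H_t\ge\Phi_t$.

For a bound in the other direction, let $f(y)$ be the last edge of the geodesic
from $X_0$ to $y$. Set $\nu(y)=c_{f(y)}\exp(-\Phi(X_0,y))$ for $y\ne X_0$, and
$\nu(X_0)=1$. For $y\ne X_0$, $\nu(y)$ is the probability that the walk visits $y$
and stays in $T_{f(y)}$ from its first visit on. These events are disjoint as $y$
ranges over a sphere, so the ball of radius $t$ has $\nu$-mass at most $t+1$. When
$X_t\ne X_0$, the walk has crossed $f(X_t)$ by time $t$. Gibbs' inequality
therefore gives
\begin{equation}\label{eq:sandwich}
 \Phi_t\le H_t\le\Phi_t+\log(t+1)
 +\E\max_{1\le j\le t}\log\frac1{c_{(X_{j-1},X_j)}} .
\end{equation}
The last term is $o(t)$, being the expected maximum of $t$ identically
distributed integrable variables.

By stationarity, $\Phi_j=\E\,\Phi(X_1,X_{j+1})$. The difference
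$\Phi(X_0,y)-\Phi(X_1,y)$ equals $\varphi_{\bar e}$ if $y\in T_e$, and
$-\varphi_e$ otherwise. Hence
\begin{equation}\label{eq:incr}
 \Phi_{j+1}-\Phi_j=\E\big[(\varphi_e+\varphi_{\bar e})
 \mathbf 1_{\{X_{j+1}\in T_e\}}-\varphi_e\big].
\end{equation}
Given $(T,e)$, the walk ends up in $T_e$ with probability $1-q_{\bar e}$. By
dominated convergence and reversibility, \eqref{eq:incr} converges to
\[
 \E\big[(1-q_{\bar e})\varphi_{\bar e}-q_{\bar e}\varphi_e\big]
 =\E[w_e\varphi_e]=\E\Big[w_e\log\frac{1-q_e}{q_e}\Big].
\]
In the last step we used $\E[w_e\log q_{\bar e}]=\E[w_e\log q_e]$. Together
with~\eqref{eq:sandwich}, this proves the first formula in~\eqref{eq:two}.

For the second, let $\eta(p)=-p\log p-(1-p)\log(1-p)$. Then
\[
 \KL(q_e+w_e\,\|\,q_e)=w_e\log\frac{1-q_e}{q_e}+\eta(q_e)-\eta(q_e+w_e).
\]
By~\eqref{eq:w}, $\eta(q_e+w_e)=\eta(1-q_{\bar e})=\eta(q_{\bar e})$. By
reversibility, this has the same mean as $\eta(q_e)$.

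Finally, suppose that all degrees are at least $3$. The distance of the walk from
any fixed vertex then dominates the same process on the $3$-regular tree. In
particular $c_f\ge\frac12$ for every $f$. Moreover, given $(T,e)$, the time
$\sigma$ of the last visit to $X_0$ has mean at most an absolute constant. The
expression~\eqref{eq:incr} exceeds its limit $\bh_X$ by at most
$\E[(\varphi_e+\varphi_{\bar e})\mathbf 1_{\{\sigma>j\}}]$. Summing over $j$ gives
$\Phi_t\le t\bh_X+C_0\E\log D$, and~\eqref{eq:finite} follows
from~\eqref{eq:sandwich}.
\end{proof}

Neither integrand in~\eqref{eq:two} obeys the desired bound at each vertex, as
both can be too large when the neighbors have high degree. The next lemma shows
that this excess cancels in a suitable linear combination.

\begin{lemma}\label{lem:local}
Let $d\ge2$, let $q_1,\dots,q_d>0$ sum to $1$, and let $w_i=Cq_i(1-q_i)$, where
$C>0$ and $q_i+w_i\le1$ for all $i$. Then
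\begin{equation}\label{eq:local}
 \sum_{i=1}^d\Big(2w_i\log\frac{1-q_i}{q_i}-\KL(q_i+w_i\,\|\,q_i)\Big)
 \le(d-2)\log(d-1).
\end{equation}
Equality forces $d\ge3$, and $q_i=\frac1d$ and $q_i+w_i=\frac{d-1}d$ for all $i$.
\end{lemma}

\begin{proof}
Write $L=\log(d-1)$ and $W=\sum_iw_i$. Since $w_i=C\sum_{j\ne i}q_iq_j$,
exchanging the roles of $i$ and $j$ in the term $\log q_i$ gives
\begin{equation}\label{eq:flow}
 \sum_iw_i\log\frac{1-q_i}{q_i}
 =\sum_iw_i\sum_{j\ne i}\frac{q_j}{1-q_i}\log\frac{1-q_i}{q_j}\le WL .
\end{equation}
Indeed, each inner sum is the entropy of a law on $d-1$ points.

Next, for every real $\alpha$,
\[
 \KL(p\,\|\,q)\ge\alpha p-\log\big(1+q(e^\alpha-1)\big),
\]
with equality only if $p=qe^\alpha/(1+q(e^\alpha-1))$. Take $\alpha=2L$, so that
$e^\alpha-1=d(d-2)$. By the concavity of the logarithm,
\begin{equation}\label{eq:kl}
\begin{split}
 \sum_i\KL(q_i+w_i\,\|\,q_i)
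 &\ge2L(1+W)-\sum_i\log\big(1+d(d-2)q_i\big)\\
 &\ge2L(1+W)-dL .
\end{split}
\end{equation}
Subtract~\eqref{eq:kl} from twice~\eqref{eq:flow}. The terms in $W$ cancel,
leaving $(d-2)L$.

If $d=2$, the first inequality in~\eqref{eq:kl} is strict, because $w_i>0$. If
$d\ge3$, equality in the second forces $q_i=1/d$, and equality in the first then
forces $q_i+w_i=(d-1)/d$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:ent}}]
Write $\bh_X$ as twice the first expression in~\eqref{eq:two} minus the second.
Given $(T,X_0)$, the edge $e$ is uniform among the $D$ edges leaving $X_0$, and
by~\eqref{eq:w} these edges satisfy the hypotheses of Lemma~\ref{lem:local}. Hence
\[
 \bh_X\le\E\Big[\frac1D\,(D-2)\log(D-1)\Big]=\bh_\star .
\]
We have $\P(D\ge3)>0$, since otherwise $T$ would be a line and $c_e$ would vanish.
So $\bh_\star<\bh_Y$.

Suppose that $\bh_X=\bh_\star$. Then equality holds in~\eqref{eq:local} almost
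surely, so $q_e=1/\deg(e^-)$ and $q_{\bar e}=1-q_e-w_e=1/\deg(e^-)$. By
reversibility, also $q_{\bar e}=1/\deg(e^+)$. Thus $\deg(X_0)=\deg(X_1)$ almost
surely. By stationarity the degree is constant along the walk, and $T$ is regular.
Conversely, the $d$-regular tree has $q_e=1/d$ and $w_e=(d-2)/d$, and
then~\eqref{eq:two} gives $\bh_X=\bh_\star$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:tv}(a,b)}]
Let $T$ be the universal cover of $G$, and let $\pi$ be the stationary law of the
SRW on $G$. Projection to $G$ cannot increase entropy, and
$\log d\le5\frac{d-2}d\log(d-1)$ for $d\ge3$. So~\eqref{eq:finite} and
Theorem~\ref{thm:ent} give
\begin{equation}\label{eq:onG}
 \sum_x\pi(x)H\big(P^t(x,\cdot)\big)\le(t+5C_0)\,\bh_\star+\log(2t+2).
\end{equation}
Note also that $\frac13\log2\le\bh_\star\le\log\Delta$.

A law at total-variation distance $\beta<1$ from $\pi$ is a mixture in which one
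component, of weight $1-\beta$, is bounded by
$\pi/(1-\beta)\le\Delta/((1-\beta)m)$. By concavity, its entropy is at least
$(1-\beta)\log(m/\Delta)-1$. Thus at $t=\tmix^{\srw}(\epsilon)$, the left-hand side
of~\eqref{eq:onG} is at least $(1-\epsilon-o(1))\log n$. Either
$t>\bh_\star^{-1}\log n$, or the right-hand side is $t\bh_\star+o(\log n)$. In both
cases (a) follows.

For (b), fix a small $\gamma>0$. Choose a constant $\ell$ for which the right-hand
side of~\eqref{eq:onG} at $t=\ell$ is at most $(1+\gamma)\ell\bh_\star$. Run a
stationary SRW $(X_t)$ on $G$ and let
$I_j=-\log P^\ell(X_{(j-1)\ell},X_{j\ell})$. These variables lie in
$[0,\ell\log\Delta]$ and have mean at most $(1+\gamma)\ell\bh_\star$. Their
covariances decay exponentially, because $|\lambda_2|$ is bounded away from $1$.
Take $k=\lceil(1-3\gamma)\log n/(\ell\bh_\star)\rceil$. By Chebyshev's inequality,
with probability $1-o(1)$,
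\[
 -\log P^{k\ell}(X_0,X_{k\ell})\le\sum_{j\le k}I_j\le(1-\gamma)\log n .
\]
So for some starting vertex $x$, the law $P^{k\ell}(x,\cdot)$ gives mass $1-o(1)$
to the set $\{y:P^{k\ell}(x,y)\ge n^{\gamma-1}\}$. This set has at most
$n^{1-\gamma}$ elements, and hence stationary mass $o(1)$. Therefore
$\tmix^{\srw}(\epsilon)>k\ell$ for large $n$.
\end{proof}

\begin{remark}\label{rem:sharp}
Fix a degree distribution with finite support in $\{3,4,\dots\}$. For each degree
$d$ in the support take a large connected $d$-regular graph, with sizes in the
prescribed proportions. Join these graphs by a bounded number of
degree-preserving edge switches. For fixed $t$, the ball of radius $t$ in the
universal cover is regular for all but boundedly many root vertices. On the
$d$-regular tree, subadditivity gives $H_t\ge t\frac{d-2}d\log(d-1)$. Hence
$H_t\ge t\bh_\star-o(1)$ for the joined graphs. Using~\eqref{eq:finite}, and
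letting first $n$ and then $t$ tend to infinity, we get $\bh_X-\bh_\star\to0$. So
$\bh_\star$ cannot be replaced by a smaller function of the degree distribution,
even for connected graphs.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABLS} N.~Alon, I.~Benjamini, E.~Lubetzky and S.~Sodin.
Non-backtracking random walks mix faster.
\emph{Commun. Contemp. Math.} 9 (2007), 585--603.

\bibitem{AL} C.~Andrieu and S.~Livingstone.
Peskun--Tierney ordering for Markovian Monte Carlo: beyond the reversible
scenario. \emph{Ann. Statist.} 49 (2021).

\bibitem{Bass} H.~Bass.
The Ihara--Selberg zeta function of a tree lattice.
\emph{Internat. J. Math.} 3 (1992).

\bibitem{BLP} A.~Ben-Hamou, E.~Lubetzky and Y.~Peres.
Comparing mixing times on sparse random graphs.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55 (2019), 1116--1130.

\bibitem{BS} A.~Ben-Hamou and J.~Salez.
Cutoff for nonbacktracking random walks on sparse random graphs.
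\emph{Ann. Probab.} 45 (2017), 1752--1770.

\bibitem{BLPS} N.~Berestycki, E.~Lubetzky, Y.~Peres and A.~Sly.
Random walks on the random graph. \emph{Ann. Probab.} 46 (2018), 456--490.

\bibitem{BHM} S.~Blach\`ere, P.~Ha\"issinsky and P.~Mathieu.
Asymptotic entropy and Green speed for random walks on countable groups.
\emph{Ann. Probab.} 36 (2008).

\bibitem{BL} C.~Bordenave and H.~Lacoin.
Cutoff at the entropic time for random walks on covered expander graphs.
arXiv:1812.06769.

\bibitem{BLM} C.~Bordenave, M.~Lelarge and L.~Massouli\'e.
Nonbacktracking spectrum of random graphs: community detection and nonregular
Ramanujan graphs. \emph{Ann. Probab.} 46 (2018).

\bibitem{CK} G.~Conchon-Kerjan.
Cutoff for random lifts of weighted graphs. arXiv:1908.02898.

\bibitem{DP} J.~Ding and Y.~Peres.
Sensitivity of mixing times. \emph{Electron. Commun. Probab.} 18 (2013).

\bibitem{GLR} I.~Gohberg, P.~Lancaster and L.~Rodman.
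\emph{Indefinite Linear Algebra and Applications}. Birkh\"auser, 2005.

\bibitem{KV} V.~A.~Kaimanovich and A.~M.~Vershik.
Random walks on discrete groups: boundary and entropy.
\emph{Ann. Probab.} 11 (1983).

\bibitem{Kem} M.~Kempton.
Non-backtracking random walks and a weighted Ihara's theorem.
\emph{Open J. Discrete Math.} 6 (2016).

\bibitem{KS} M.~Kotani and T.~Sunada.
Zeta functions of finite graphs. \emph{J. Math. Sci. Univ. Tokyo} 7 (2000).

\bibitem{Lin} S.~Lin.
Harmonic measure for biased random walk in a supercritical Galton--Watson tree.
\emph{Bernoulli} 25 (2019).

\bibitem{LP} E.~Lubetzky and Y.~Peres.
Cutoff on all Ramanujan graphs. \emph{Geom. Funct. Anal.} 26 (2016).

\bibitem{LS} E.~Lubetzky and A.~Sly.
Cutoff phenomena for random walks on random regular graphs.
\emph{Duke Math. J.} 153 (2010).

\bibitem{LPP} R.~Lyons, R.~Pemantle and Y.~Peres.
Ergodic theory on Galton--Watson trees: speed of random walk and dimension of
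harmonic measure. \emph{Ergodic Theory Dynam. Systems} 15 (1995).

\bibitem{Neal} R.~M.~Neal.
Improving asymptotic variance of MCMC estimators: non-reversible chains are
better. Technical Report 0406, Department of Statistics, University of Toronto,
2004.

\end{thebibliography}

\end{document}
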